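\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bO}{\mathbf{O}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bg}{\mathbf{g}}\newcommand{\bd}{\mathbf{d}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact null space of the overlap reduction functions for a polarized stochastic
gravitational-wave background in the LISA-Taiji network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Overlap reduction functions describe how each multipole of a polarized stochastic
gravitational-wave background enters a cross-correlation. They do not by themselves show
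whether the multipoles can be told apart. We settle this question for the LISA-Taiji network,
for all four Stokes parameters and with no multipole cutoff, in the low frequency limit and for
a known spectral shape. With equal inclinations, the correlations determine every integrable
sky up to an explicit infinite-dimensional family of axisymmetric patterns of $I$ and $Q$.
No such blind pattern exists for $\ell\le6$, and exactly one more appears at each odd
$\ell\ge7$. If the inclination of Taiji is reversed, there is no blind pattern at all. The proof
reduces the correlations to Abel-Volterra equations. We also show that a triangular Einstein
Telescope paired with one Cosmic Explorer misses at least $(L-15)^2$ combinations of the
multipoles with $\ell\le L$, for any choice of sites and any $L\ge15$.
\end{abstract}

\maketitle

\section{Introduction}

The next generation of gravitational-wave (GW) observatories includes the Einstein Telescope
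(ET)~\cite{et} and Cosmic Explorer (CE)~\cite{ce} on the ground, and LISA~\cite{lisa} and
Taiji~\cite{taiji} in space. One of their targets is the stochastic gravitational-wave
background (SGWB), whose anisotropy and polarization carry information on its
sources~\cite{romano}.

The background is sought by correlating two detectors. The correlation is a sum of the Stokes
multipoles of the sky, weighted by overlap reduction functions (ORFs) and modulated by the
rotation of the network~\cite{allen,thrane}. Chu, Liu, and Ng~\cite{chu} expressed the ORF
multipoles of all Stokes parameters through Wigner symbols. Liu and Ng~\cite{liung} applied
this to the ET-CE and LISA-Taiji pairs. They evaluated the LISA-Taiji multipoles for $\ell\le4$,
and pointed out channel combinations that separate the monopoles of $I$ and $V$ or select a
dipole. The separation of the monopoles by mirror symmetry is due to Seto~\cite{seto}.

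Later work has improved both the ORFs and their use. Zhou and Li~\cite{zhou} give analytic
intensity ORFs of any order for a single constellation with finite arms. Numerical studies of
space networks forecast intensity multipoles up to $\ell=20$~\cite{mentasti} and reconstruct
them up to $\ell=14$~\cite{li}. Boybeyi and Mandic~\cite{boybeyi} fit all four Stokes maps with
ground-based networks, and show that neglected polarization biases the intensity map. These
analyses use a finite basis, and the map-making ones regularize an ill-conditioned Fisher
matrix. To our knowledge, it has not been established which Stokes skies are weakly measured
and which are not measured at all.

In this paper we find the exact null space of the LISA-Taiji correlations. We treat both the
standard orbit and the orbit of opposite inclination, called TAIJIm in Ref.~\cite{wang}, whose
advantage for an isotropic $V$ was found in Ref.~\cite{chen}. The reduction of a rotation
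invariant Radon transform to Abel equations is the method of Cormack~\cite{cormack} and
Quinto~\cite{quinto}, and Radon methods have been used for the Galactic binaries of
LISA~\cite{mohanty}. The new difficulty here is that the weight is a matrix, and for the
standard orbit its leading part loses rank at every latitude.

Sections~\ref{sec:sgwb} and \ref{sec:corr} define the sky and its correlations.
Section~\ref{sec:orf} turns the ORFs into Abel transforms, and Sec.~\ref{sec:tri} gives the
response of a triangle. The ET-CE pair is treated in Sec.~\ref{sec:etce}. The main results,
Theorems~\ref{th:p} and \ref{th:m}, are proved in Sec.~\ref{sec:lt}. Section~\ref{sec:filter}
discusses filters and finite arms, and Sec.~\ref{sec:concl} concludes.

\section{Polarized SGWB}
\label{sec:sgwb}

Let $\hat z$ be the rotation axis of the network. A propagation direction $\hat k$ has longitude
$\lambda$ and height $z=\cos\theta$. We write
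\be
\rho=\sqrt{1-z^2}\,,\qquad w=\rho^2 .
\ee
With $\eps=\hat e_\theta+i\hat e_\lambda$, the polarization tensors are given by
$e^++ie^\times=\eps\otimes\eps$. For $f>0$ we take the coherency matrix in this basis to be
\be
\label{eq:P}
P(f,\hat k)=H(f)\begin{pmatrix} I+Q & U-iV\\ U+iV & I-Q\end{pmatrix}(\hat k)\,,
\ee
where $H$ is known and positive on the observed band. This factorization is the usual
assumption of broadband map-making~\cite{thrane,li,boybeyi}. Some such assumption is needed,
since a single frequency supplies only finitely many numbers for each azimuthal order $m$.

A \emph{sky} is a set of four real integrable functions $I,Q,U,V$ on the sphere. We do not
impose positivity, because the skies of interest are differences of two physical backgrounds.
A sky is \emph{band limited to $L$} if $I,V$ contain only $Y_{\ell m}$, and $Q\pm iU$ only
${}_{\pm4}Y_{\ell m}$, with $\ell\le L$. For $L\ge3$ these skies form a real space of dimension
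$4(L+1)^2-32$.

\section{Signal Correlation}
\label{sec:corr}

We work in the frame that rotates with the network, whose phase is $\phi$. With
$\alpha=\lambda-\phi$,
\be
\label{eq:k}
\hat k=(\rho\cos\alpha,\ \rho\sin\alpha,\ z)\,,\qquad
\eps=(z\cos\alpha-i\sin\alpha,\ z\sin\alpha+i\cos\alpha,\ -\rho)\,.
\ee
In the low frequency limit $fd/c\ll1$, where $d$ is the arm length, a channel with detector
tensor $d^{ij}$ has the antenna patterns $F^++iF^\times=d^{ij}\eps_i\eps_j$. We collect the
channels of detectors $a$ and $b$ into real vectors $\bF_a^{+,\times}$ and $\bF_b^{+,\times}$.
The matrix of cross-correlations is~\cite{romano,liung}
\be
\label{eq:xi}
\xi(f,\phi)=H(f)\int d^2\hat k\,
\big[S_+K_++S_\times K_\times+UK_U-iVK_V\big]\,e^{i\zeta\tau}\,.
\ee
Here $\zeta=2\pi fr/c$, $\tau=\hat k\cdot\hat r$, $\vec r$ is the baseline, $S_+=I+Q$,
$S_\times=I-Q$, and
\be
K_+=\bF_a^+\otimes\bF_b^+\,,\qquad K_\times=\bF_a^\times\otimes\bF_b^\times\,,\qquad
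K_{U,V}=\bF_a^+\otimes\bF_b^\times\pm\bF_a^\times\otimes\bF_b^+\,.
\ee
The kernels of $I$ and $Q$ are $K_{I,Q}=K_+\pm K_\times$. Inserting one spherical harmonic in
Eq.~(\ref{eq:xi}) gives an ORF multipole of Ref.~\cite{liung}.

A sky is \emph{blind} if $\xi$ vanishes for all $\phi$ and all $f$ in some interval of positive
length. Two backgrounds give the same correlations exactly when their difference is blind.

Integrating first over the circles of constant $\tau$, we have
\be
\xi(f,\phi)=H(f)\int_{-1}^1d\tau\,\big[C(\tau,\phi)-iC^V(\tau,\phi)\big]e^{i\zeta\tau}\,.
\ee
The \emph{delay profiles} $C$ and $C^V$ are real and integrable. The first depends only on
$I,Q,U$ and the second only on $V$. The integral is an entire function of $\zeta$, so it vanishes
on an interval only if it vanishes identically. Hence a sky is blind if and only if $C=C^V=0$.
In particular, blindness does not depend on the band. The continuation in $\zeta$ is a property
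of the integral and does not extend the low frequency approximation beyond that band.

When both detectors have two channels, we split a kernel $K$ into the quadratic form
$\Gamma=\sum K_{ij}\omega_i\omega_j$ and the number $\Lambda=(K_{12}-K_{21})/2$. We split $C$
in the same way into $C^\Gamma$ and $C^\Lambda$. A vector is identified with a linear form in
$\omega_1,\omega_2$. Thus $\mathbf x\otimes\mathbf y$ has $\Gamma=\mathbf x\mathbf y$, the
product of the two forms, and $2\Lambda=\mathbf x\wedge\mathbf y=x_1y_2-x_2y_1$.

\section{Overlap Reduction Functions}
\label{sec:orf}

In this section the baseline is $\hat r=\hat x$, perpendicular to the rotation axis, as it is for
LISA-Taiji. Then $\tau=\rho\cos\alpha$.

\subsection{Parity sectors}

Let $S_m(z)$ be the coefficient of $e^{im\lambda}$ in a sky component $S$. The coefficient of
$e^{im\phi}$ in $C$ is
\be
\label{eq:Cm}
C_m(\tau)=\sum_{S}\int_{-1}^1dz\,S_m(z)\int_0^{2\pi}d\alpha\,e^{im\alpha}K_S(\alpha,z)\,
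\delta(\tau-\rho\cos\alpha)\,,
\ee
where $S$ runs over $S_+,S_\times,U$. The same formula with $S=V$ gives $C^V_m$.

Under $(\alpha,z)\to(\alpha+\pi,-z)$ we have $\eps\to\eps^*$. So $K_+$ and $K_\times$ are unchanged,
while $K_U$ and $K_V$ change sign. The even and odd parts of $C_m$ and $C^V_m$ in $\tau$
therefore receive separate contributions from four sectors, defined by parity in $z$:
\be
\text{(i) $I,Q$ even, $U$ odd;}\quad \text{(ii) $I,Q$ odd, $U$ even;}\quad
\text{(iii) $V$ even;}\quad \text{(iv) $V$ odd.}
\ee
A sky is blind exactly when the profile of each sector vanishes for every $m$ and for $\tau>0$.

\subsection{Abel-Volterra inversion}

Fix $m$ and a sector, and put $T=1-\tau^2$ and $Z=z^2$. Let $\psi_S(Z)=S_m(\sqrt Z)/\sqrt Z$ for
an even component and $\psi_S(Z)=S_m(\sqrt Z)$ for an odd one. These functions are integrable.
The delta function in Eq.~(\ref{eq:Cm}) selects two opposite values of $\alpha$, each with
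weight $|\rho\sin\alpha|^{-1}=(T-Z)^{-1/2}$. Hence
\be
\label{eq:abel}
C_m=2\int_0^T\frac{dZ}{\sqrt{T-Z}}\sum_S\mathcal K_S(T,Z)\,\psi_S(Z)\,.
\ee
Here $\mathcal K_S$ is the part of $e^{im\alpha}K_S$ that is even in $\alpha$ and has the
$z$ parity of $S$, divided by $z$ if that parity is odd. It is a polynomial in $Z$,
$\rho=\sqrt{1-Z}$, and $\cos\alpha=\sqrt{(1-T)/(1-Z)}$, so it is smooth for $T,Z<1$.

The diagonal $Z=T$ corresponds to $\alpha=0$. Let $k$ be an entry of $K_S$, projected in $z$
and divided by $z$ as above, and let $k'=\partial_\alpha k$. The corresponding entry of
$\mathcal K_S(T,T)$ is $k|_{\alpha=0}$. If $k$ is odd in $\alpha$, the entry is
$ik\sin m\alpha$. It then vanishes for $m=0$, and in general
\be
\label{eq:odd}
ik\sin m\alpha=(T-Z)\,\tilde k(T,Z)\,,\qquad \tilde k(T,T)=\frac{im}{\tau^2}\,k'|_{\alpha=0}\,,
\ee
with $\tilde k$ smooth, because $\sin^2\alpha=(T-Z)/(1-Z)$.

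\begin{lemma}
\label{lem}
Let $\psi$ be integrable with values in $\mathbb C^n$, and consider finitely many functions
\be
G_j(T)=\int_0^T dZ\,(T-Z)^{p_j-1/2}\,k_j(T,Z)\cdot\psi(Z)\,,\qquad p_j\in\{0,1\}\,,
\ee
with smooth $k_j$. If the vectors $k_j(T,T)$ span $\mathbb C^n$ for every $T\in[0,T_1)$, then the
$G_j$ on $[0,T_1)$ determine $\psi$ almost everywhere on that interval.
\end{lemma}

\noindent\emph{Proof.} By Fubini's theorem,
\be
\int_0^T\frac{G_j(T')\,dT'}{\sqrt{T-T'}}=\int_0^TdZ\,(T-Z)^{p_j}\bar k_j(T,Z)\cdot\psi(Z)\,,
\quad
\bar k_j=\int_0^1\frac{t^{p_j}\,k_j(Z+t(T-Z),Z)}{\sqrt{t(1-t)}}\,dt\,.
\ee
The kernel $\bar k_j$ is smooth, and $\bar k_j(T,T)=2^{-p_j}\pi\,k_j(T,T)$. Differentiating
$p_j+1$ times gives
\be
\label{eq:volterra}
\Big(\frac{d}{dT}\Big)^{p_j+1}\int_0^T\frac{G_j(T')\,dT'}{\sqrt{T-T'}}
=\bar k_j(T,T)\cdot\psi(T)+\int_0^TdZ\,R_j(T,Z)\cdot\psi(Z)\,,
\ee
with $R_j=\partial_T^{p_j+1}[(T-Z)^{p_j}\bar k_j]$. The matrix $M(T)$ with rows $\bar k_j(T,T)$ has
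the continuous left inverse $(M^\dagger M)^{-1}M^\dagger$. Applying it gives a Volterra equation
of the second kind with a continuous kernel. On every $[0,T_2]$ with $T_2<T_1$, its unique
integrable solution is the Neumann series. $\square$

We apply the lemma to combinations of the entries of $C_m$ whose coefficients are smooth in $T$.
Every combination can be used with $p_j=0$. One whose kernel vanishes on the diagonal can be
used with $p_j=1$. We call $k_j(T,T)$ a \emph{row of order} $p_j$. To recover a sector over the
whole sphere, we need rows of full rank at $\alpha=0$ for all $0<\tau\le1$, with
$z^2=1-\tau^2$.

\section{Equilateral Triangular Detector}
\label{sec:tri}

At low frequency, the tensors of the $A$ and $E$ channels of a triangle span the traceless
symmetric tensors in its plane. The spin of the triangle can thus be removed by a known
recombination of the channels~\cite{seto,liung}, and only the unit normal matters. Write
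\be
\hat n_a=(n_1,n_2,n_3)=(n_1,\kappa\cos\chi,\kappa\sin\chi)\,,\qquad
(\sigma,\eta,\nu)=(n_1^2,n_2^2,n_3^2)\,,\qquad \kappa^2=1-\sigma\,,
\ee
and assume $n_1n_2n_3\ne0$. Let $\hat o=(0,\cos\chi,\sin\chi)$, $\hat t=(0,-\sin\chi,\cos\chi)$, and
$\hat s=\kappa\hat x-n_1\hat o$. The vectors $\hat s$ and $\hat t$ span the detector plane, and we
use the channels $\hat s\hat s-\hat t\hat t$ and $-(\hat s\hat t+\hat t\hat s)$. Since
$\eps\cdot\eps=0$,
\be
\label{eq:EO}
\bF_a^++i\bF_a^\times=\bE-\bO\,,\qquad
\bE=\tfrac12\bee\,\eps_x^2+\tfrac12\bq\,(\eps_y^2-\eps_z^2)+\bp\,\eps_y\eps_z\,,\qquad
\bO=\eps_x(\bv\,\eps_y+\bu\,\eps_z)\,,
\ee
with the constant vectors
\begin{align}
\bp&=\big((1+\sigma)\sin2\chi,\ 2n_1\cos2\chi\big)\,,&
\bu&=2(n_1n_3,\ n_2)\,,& \bee&=(3\kappa^2,0)\,,\nonumber\\
\bq&=\big((1+\sigma)\cos2\chi,\ -2n_1\sin2\chi\big)\,,&
\bv&=2(n_1n_2,\ -n_3)\,,& \bd&=\bee-\bq\,.
\end{align}
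At $\alpha=0$ we have $\eps=(z,i,-\tau)$ and $\eps'=(-i,z,0)$. With
$\bg=\frac12[z^2\bee-(1+\tau^2)\bq]$,
\be
\label{eq:EO0}
\bE=\bg-i\tau\bp\,,\quad \bO=-z\tau\bu+iz\bv\,,\quad
\bE'=-z\tau\bp-iz\bd\,,\quad \bO'=(1+z^2)\bv+i\tau\bu\,.
\ee
Direct multiplication gives
\begin{align}
\bu\wedge\bv&=-4n_1\kappa^2\,,&
\bp\wedge\bu&=4n_3(1-\nu)\,,\nonumber\\
\bp\wedge\bv&=-4n_2(\sigma+\nu)\,,&
\bg\wedge\bd&=-12n_1n_2n_3\,\tau^2\,,
\label{eq:wedge}
\end{align}
all of which are nonzero for $\tau>0$. So $\bp,\bu,\bv$ are pairwise non-parallel and $\bg\ne0$.
We shall use repeatedly that a nonzero binary quadratic form factorizes uniquely over
$\mathbb C$. We also need
\be
\label{eq:wedge2}
\bg\wedge\bp=n_1\big[3(\eta-\nu)z^2-(1+\sigma)(1+\tau^2)\big]\,,\qquad
\bg\wedge\bv=n_3\big[(2\eta-1-\sigma)(1+\tau^2)-3\kappa^2z^2\big]\,.
\ee
Since $\bF_a^+=\bg+z\tau\bu$ and $\bF_a^\times=-\tau\bp-z\bv$ at $\alpha=0$, it follows that
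\be
\label{eq:det}
\bF_a^+\wedge\bF_a^\times=D_e+D_o=2\mu_+(1+\mu_+^2)\,,\qquad \mu_\pm=n_1\tau\pm n_3z\,,
\ee
where
\begin{align}
D_e&=-\tau\,\bg\wedge\bp-z^2\tau\,\bu\wedge\bv=2n_1\tau\,(1+\sigma\tau^2+3\nu z^2)\,,\nonumber\\
D_o&=-z\,\bg\wedge\bv+z\tau^2\,\bp\wedge\bu=2n_3z\,(1+3\sigma\tau^2+\nu z^2)\,.
\label{eq:Deo}
\end{align}

\section{Einstein Telescope-Cosmic Explorer pair}
\label{sec:etce}

A triangular ET and one L-shaped CE give two cross-correlations. This is too few for the three
fields $I,Q,U$, although the baseline now has an arbitrary direction.

\begin{theorem}
\label{th:et}
For any sites and orientations and any $L\ge15$, the blind skies of this pair that are band
limited to $L$ form a space of dimension at least $(L-15)^2$.
\end{theorem}

\noindent\emph{Proof.} Set $V=0$, allow $I,Q,U$ to be complex, and fix $m$. The number of
multipoles is $3L-|m|-5$ for $|m|\le4$ and $3(L-|m|+1)$ for $|m|\ge4$.

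The kernels contain only (spin-weighted) harmonics of degree at most 4. The bracket in
Eq.~(\ref{eq:xi}) is therefore a scalar function with harmonics of degree $J\le L+4$ and of
azimuthal order within 4 of $m$. In particular $J\ge J_0=\max(0,|m|-4)$. By the plane wave
expansion, each correlation equals $He^{im\phi}\sum_{J=J_0}^{L+4}c_Jj_J(\zeta)$, where the $c_J$
are linear in the multipoles.

The vanishing of both correlations thus amounts to at most $2(L+5-J_0)$ conditions. In both
ranges of $m$ this leaves at least $L-15-|m|$ solutions. The sum over $m$ of the positive parts
of these numbers is $(L-15)^2$. The kernel of the delay profile is real, so the complex solutions
are the complexification of the real ones. $\square$

For large $L$, at least a quarter of the multipole combinations are thus invisible to this pair.

\section{LISA-Taiji pair}
\label{sec:lt}

We take circular orbits, with LISA (detector $a$) $20^\circ$ behind the Earth and Taiji
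(detector $b$) $20^\circ$ ahead. The $\hat y$ axis points from the Sun to the Earth. The LISA plane
is inclined by $60^\circ$ to the ecliptic, so that
$\hat n_a=(\sin60^\circ\sin20^\circ,\ \sin60^\circ\cos20^\circ,\ \cos60^\circ)$ and
\be
\label{eq:geom}
\sigma=\tfrac34\sin^220^\circ=0.087733\,,\qquad \eta=0.662267\,,\qquad \nu=\tfrac14\,.
\ee
The other sign of $n_3$ is obtained by a reflection in the ecliptic, which changes none of the
results. The standard Taiji orbit has $\hat n_b=(-n_1,n_2,n_3)$. This gives the separation angle
$\beta=2\sin^{-1}n_1\simeq34.5^\circ$ of Ref.~\cite{liung}. The TAIJIm orbit has
$\hat n_b=(-n_1,n_2,-n_3)$.

\subsection{Blind skies of the standard network}

Define
\be
a_0=3\sigma-\eta=-0.39907\,,\qquad a_1=1+\eta=1.66227\,,\qquad a_2=1+3\nu=\tfrac74\,.
\ee

\begin{theorem}
\label{th:p}
For the standard network, a sky is blind if and only if $U=V=0$, the functions $I$ and $Q$ are
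independent of longitude and odd in $z$, and on the northern hemisphere, for almost every
$w\in(0,1)$,
\be
\label{eq:null}
2(a_0+a_1w)\,I(w)+2(a_1w-a_2)\,Q(w)
+a_2\int_w^1dw'\Big[\Big(\frac4{w'}-1\Big)Q(w')-I(w')\Big]=0\,.
\ee
The blind skies band limited to $L$ form a space of dimension
\be
\label{eq:count}
\max\big(0,\ \lfloor(L-5)/2\rfloor\big)\,.
\ee
No nonzero blind sky has $Q=0$.
\end{theorem}

The proof occupies the next three subsections. It rests on the following symmetry. A rotation
by $\pi$ about $\hat x$ takes the LISA plane to one parallel to the Taiji plane. We choose the
rotated LISA tensors as the Taiji channels, so that
\be
\bF_b^++i\bF_b^\times=\bE+\bO\,.
\ee
Under $(\alpha,z)\to(-\alpha,-z)$, $\bE$ is even and $\bO$ is odd. Hence every $\Gamma_S$ is even and
every $\Lambda_S$ is odd. In other words:
\begin{quote}
The $z$-even part of $\Gamma_S$ and the $z$-odd part of $\Lambda_S$ are even in $\alpha$.
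The $z$-odd part of $\Gamma_S$ and the $z$-even part of $\Lambda_S$ are odd in $\alpha$.
\end{quote}
Writing $\bE=\bE^++i\bE^\times$ and $\bO=\bO^++i\bO^\times$, we have
\be
\Gamma_{+}=(\bE^+)^2-(\bO^+)^2,\quad \Gamma_{\times}=(\bE^\times)^2-(\bO^\times)^2,\quad
\Gamma_U=2(\bE^+\bE^\times-\bO^+\bO^\times),\quad \Gamma_V=2(\bE^+\bO^\times-\bE^\times\bO^+),
\ee
\be
\label{eq:Lam}
\Lambda_I={\rm Re}(\bE\wedge\bO^*)\,,\qquad \Lambda_Q+i\Lambda_U=\bE\wedge\bO\,,\qquad
\Lambda_V=\bE^+\wedge\bE^\times-\bO^+\wedge\bO^\times\,.
\ee
At $\alpha=0$, Eq.~(\ref{eq:EO0}) gives
\begin{align}
\Gamma_+&=\bg^2-z^2\tau^2\bu^2\,,& \Gamma_+'&=-2z\tau\big[\bg\bp-(1+z^2)\bu\bv\big]\,,\nonumber\\
\Gamma_\times&=\tau^2\bp^2-z^2\bv^2\,,& \Gamma_\times'&=2z\tau\,(\bd\bp-\bu\bv)\,,\nonumber\\
\Gamma_U&=-2\tau(\bg\bp-z^2\bu\bv)\,,& \Gamma_U'&=2z\big(\Gamma_\times+\tau^2\bu^2-\bg\bd-\bv^2\big)\,,\nonumber\\
\Gamma_V&=2z(\bg\bv-\tau^2\bp\bu)\,,& \Gamma_V'&=2\tau\big[\bp\bv+(\bg-z^2\bd)\bu\big]\,.
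\label{eq:table}
\end{align}
Equations~(\ref{eq:wedge}) and (\ref{eq:wedge2}) give
\be
\label{eq:LamUV}
\Lambda_U=2n_3z\,h\,,\qquad \Lambda_V=2n_1\tau\,(h+2-4\eta)\,,\qquad h=(1+3\eta)\tau^2-1-\nu\,.
\ee
Below, a quadratic form is also regarded as the vector of its coefficients of
$(\omega_1^2,\omega_1\omega_2,\omega_2^2)$, so that cross products and determinants make sense.
The unknowns are ordered as $(\psi_+,\psi_\times,\psi_U)$.

\subsection{SGWB anisotropy and polarization}

\emph{Sector (i).} We first show that $\Gamma_+=\bF_a^+\bF_b^+$ and
$\Gamma_\times=\bF_a^\times\bF_b^\times$ are linearly independent at $\alpha=0$. The form
$\Gamma_\times$ is nonzero because $\bp\wedge\bv\ne0$. The four wedge products of the factors are
\begin{align}
\bF_a^+\wedge\bF_a^\times&=2\mu_+(1+\mu_+^2)\,,&
\bF_a^+\wedge\bF_b^\times&=\Lambda_V+\Lambda_U=2\mu_+h+2n_1\tau(2-4\eta)\,,\nonumber\\
\bF_b^+\wedge\bF_b^\times&=2\mu_-(1+\mu_-^2)\,,&
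\bF_b^+\wedge\bF_a^\times&=\Lambda_V-\Lambda_U=2\mu_-h+2n_1\tau(2-4\eta)\,.
\end{align}
If $\Gamma_+=0$, both products on one line vanish. This is impossible, since $\eta\ne\frac12$.
If $\Gamma_+$ is a nonzero multiple of $\Gamma_\times$, the factors match, and both products in one
column vanish. The left column is excluded by $\mu_++\mu_-=2n_1\tau\neq0$. The right column
requires $h=4\eta-2\ne0$ and $zh=0$. Then $\tau=1$ and $\eta+\nu=2$, which is impossible.

The rows of order 0 are $(\Gamma_+,\Gamma_\times,0)$ from $C_m^\Gamma$ and $(0,0,2n_3h)$ from
$C_m^\Lambda$. They have rank 3 except at the single zero of $h$,
\be
\tau^2=\frac{1+\nu}{1+3\eta}=0.41851\,.
\ee
For $m\ne0$ we add the combination $(\Gamma_+\times\Gamma_\times)\cdot C_m^\Gamma$, whose kernel
vanishes on the diagonal. By Eq.~(\ref{eq:odd}) it gives a row of order 1 with last entry
$(2im/\tau^2)\,\Delta$, where
\be
\Delta=\det\big(\Gamma_+,\ \Gamma_\times,\ \tau^2\bu^2-\bg\bd-\bv^2\big)\,.
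\ee
At the zero of $h$ we have $\bg=(0.4471,0.3748)$, $\bp=(0.9703,0.2677)$, $\bd=(2.2452,0.5285)$,
$\bu=(0.2962,1.6276)$, and $\bv=(0.4821,-1)$. Therefore
\be
\label{eq:Delta}
\Delta=\det\begin{pmatrix}0.1785&0.1005&-0.5042\\ 0.2589&0.7781&-0.5515\\
-1.1995&0.2899&-0.0894\end{pmatrix}=-0.423\,,
\ee
which is far larger in magnitude than the rounding error. The rank is 3 everywhere, and
Lemma~\ref{lem} determines sector (i) for $m\ne0$. For $m=0$, $U$ does not enter $C_0^\Gamma$, and
the independence of $\Gamma_+$ and $\Gamma_\times$ determines $I$ and $Q$.

\emph{Sector (ii).} Here the rows of order 0 have rank at most 2 at every latitude, so rows of
order 1 are essential. The order 0 rows from $C_m^\Gamma$ are $(0,0,\Gamma_U)$. The combination
$\Gamma_U\times C_m^\Gamma$ gives rows of order 1 whose first two columns are
\be
\frac{im}{\tau^2}\,\Gamma_U\times\frac{\Gamma_+'}{z}\,,\qquad
\frac{im}{\tau^2}\,\Gamma_U\times\frac{\Gamma_\times'}{z}\,.
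\ee
For $m\ne0$ the rank is thus 3 if $\Gamma_U$, $\Gamma_+'/z$, and $\Gamma_\times'/z$ are independent.
By Eq.~(\ref{eq:table}) they have the same span as $\bg\bp$, $\bd\bp$, and $\bu\bv$. The first two
of these are independent because $\bg\wedge\bd\ne0$, and they are divisible by $\bp$. The third is
not divisible by $\bp$. So sector (ii) is determined for $m\ne0$. For $m=0$, only $U$ enters
$C_0^\Gamma$, and $\Gamma_U\neq0$ determines it.

\emph{Sectors (iii) and (iv).} The form $\Gamma_V/z$ never vanishes, because $\bv$ does not divide
$\bp\bu$. This determines sector (iv) for all $m$. The form $\Gamma_V'$ never vanishes, because
$\bu$ does not divide $\bp\bv$. By Eq.~(\ref{eq:odd}) this determines sector (iii) for $m\ne0$.

\subsection{Axisymmetric SGWB}

Three cases remain, all with $m=0$: odd $U$, even $V$, and odd $I,Q$. They lie in different
sectors. By the parity rule they do not enter the symmetric part of the profile, and no other
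$m=0$ component enters the antisymmetric part. Only the $\alpha$-even parts of the $\Lambda_S$
contribute. These are derived in the Appendix:
\begin{align}
\Lambda_I^{\rm ev}&=2n_2z\tau\big[a_0+(a_1-a_2)w+a_2\tau^2\big]\,,\nonumber\\
\Lambda_Q^{\rm ev}&=2n_2z\tau\big[(a_1-a_2)w+a_2(3+\tau^2-4\cos^2\alpha)\big]\,,\nonumber\\
\Lambda_U^{\rm ev}&=n_3z\big[(1+6\eta-\nu)\,w\cos2\alpha-(1+\nu)(2-w)\cos4\alpha\big]\,,\nonumber\\
\Lambda_V^{\rm ev}&=2n_1\tau\big[\sigma-3\eta+3(\eta-\nu)w+a_2\tau^2\big]\,.
\label{eq:even}
\end{align}
An integrable function on a bounded interval vanishes if and only if all its moments do. We
take moments in $\tau=\sqrt w\cos\alpha$, using the averages over $\alpha$
\be
\frac{\langle\cos^{2N}\alpha\rangle}{\langle\cos^{2N-2}\alpha\rangle}=1-\frac1{2N}\,,\qquad
\frac{\langle\cos^{2n}\alpha\,\cos4\alpha\rangle}{\langle\cos^{2n}\alpha\,\cos2\alpha\rangle}
=\frac{n-1}{n+2}\,.
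\ee
We also use $2z\,dz=-dw$ on the northern hemisphere.

\emph{Odd $U$.} Let $M_n=\int_0^1Uw^n\,dw$. The vanishing of the moment $\tau^{2n}$, $n\ge1$, gives
\be
\big[(1+6\eta-\nu)(n+2)+(1+\nu)(n-1)\big]M_{n+1}=2(1+\nu)(n-1)\,M_n\,.
\ee
The bracket is positive. So $M_2=0$, by induction $M_n=0$ for all $n\ge2$, and $U=0$.

\emph{Even $V$.} By Eq.~(\ref{eq:LamUV}), $\Lambda_V$ is nonzero for
$\tau^2>w_1=(3\eta-\sigma)/(1+3\eta)\simeq0.636$. Lemma~\ref{lem} shows that a blind $V$ vanishes
for $w>w_1$. By dominated convergence, $M_N=\int_0^1V\,(w/w_1)^N\,dz$ then tends to zero. On the
other hand, the moment $\tau^{2N-3}$, $N\ge2$, gives
\be
\Big[1-\frac{a_2}{2N(1+3\eta)}\Big]M_N=M_{N-1}\,.
\ee
The bracket lies between 0 and 1, so $|M_N|$ is nondecreasing. Hence $M_N=0$ for all $N\ge1$,
and $V=0$.

\emph{Odd $I$ and $Q$.} Put
\be
\Phi=(a_0+a_1w)I+(a_1w-a_2)Q\,,\qquad \Psi=a_2\big[(4-w)Q-wI\big]\,.
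\ee
The even moments in $\tau$ vanish identically. The moment $\tau^{2N-3}$, $N\ge2$, is a nonzero
multiple of
\be
\int_0^1dw\,w^{N-1}\Big(2\Phi+\frac\Psi N\Big)
=\int_0^1dw\,w^{N-1}\Big[2\Phi(w)+\int_w^1\frac{\Psi(w')}{w'}\,dw'\Big]\,.
\ee
The last bracket, multiplied by $w$, is integrable. So all the moments vanish if and only if the
bracket does, which is Eq.~(\ref{eq:null}). This proves the first statement of
Theorem~\ref{th:p} in both directions.

If $Q=0$, then $J(w)=\int_w^1I\,dw'$ obeys $2(a_0+a_1w)\,dJ/dw+a_2J=0$. So
$J\,|a_0+a_1w|^{a_2/2a_1}$ is constant on each side of the point $w=-a_0/a_1\in(0,1)$. Since $J$ is
bounded, both constants are zero, and $I=0$. This proves the last statement.

\subsection{Counting the blind multipoles}

Let $n=\lfloor(L-1)/2\rfloor$. The axisymmetric harmonics are proportional to $P_\ell(z)$ for $I$,
and to $w^2d^4P_\ell/dz^4$ for $Q$. The odd axisymmetric pairs $(I,Q)$ band limited to $L$ are
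therefore spanned by
\be
X_j=zw^j\,(1,0)\quad(0\le j\le n)\,,\qquad Y_j=zw^j\,(1,-1)\quad(2\le j\le n)\,.
\ee
For such pairs the left side of Eq.~(\ref{eq:null}) vanishes at $w=1$. The equation is thus
equivalent to $\mathcal L=0$, where $\mathcal L$ is $z$ times the $w$ derivative of the left side.
With $a_3=a_0+a_2$,
\begin{align}
\mathcal LX_j&=2ja_0\,w^{j-1}+\big[2(j+1)a_1+a_2-(2j+1)a_0\big]w^j-\big[(2j+3)a_1+a_2\big]w^{j+1}\,,
\nonumber\\
\mathcal LY_j&=(2ja_3+4a_2)\,w^{j-1}-\big[(2j+1)a_3+4a_2\big]w^j\,.
\end{align}
The polynomial $\mathcal LX_j$ has degree exactly $j+1$, so $\mathcal L$ is injective for $n\le1$.
In the basis $1,w,w^2$, the polynomials $\mathcal LX_0$, $\mathcal LX_1$, $\mathcal LY_2$ have
\be
\det\begin{pmatrix}5.4736&-6.7368&0\\ -0.7981&9.5963&-10.0613\\ 0&12.4037&-13.7547\end{pmatrix}
=34.6\neq0\,.
\ee
For $n\ge2$, these three and $\mathcal LX_2,\dots,\mathcal LX_n$ therefore span all polynomials of
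degree at most $n+1$. The domain has dimension $2n$, so the kernel has dimension $2n-(n+2)=n-2$.
This is Eq.~(\ref{eq:count}), and Theorem~\ref{th:p} is proved. $\square$

The first blind sky occurs at $L=7$. Solving $\mathcal L=0$ for $n=3$ gives
\be
\label{eq:seven}
I=z\,(0.1191+0.8165\,w-1.9546\,w^2+w^3)\,,\qquad Q=zw^2\,(0.7252-w)\,.
\ee
It is bounded, so a small multiple can be added to an isotropic unpolarized background without
violating positivity. Its intensity contains the dipole $0.151\,z$. The selection of a dipole
discussed in Ref.~\cite{liung} thus depends on the sky model. Once linear polarization up to
$\ell=7$ is allowed, no filter can isolate the dipole along the ecliptic pole. The two dipole
components in the ecliptic plane, and every multipole of $V$, remain determined for any sky.

The correlations within each constellation do not help at this order. Their kernels for $I$
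and $Q$ are even under $\hat k\to-\hat k$ and carry no delay, while every blind sky is odd.

\subsection{Opposite inclinations}

\begin{theorem}
\label{th:m}
Let $\hat n_b=(-n_1,n_2,-n_3)$ with $n_1n_2n_3\ne0$, as in the LISA-TAIJIm network. Then the only
blind sky is $I=Q=U=V=0$.
\end{theorem}

\noindent\emph{Proof.} The Taiji plane is now parallel to the image of the LISA plane under
$y\to-y$, and we use the reflected LISA tensors as the Taiji channels. At $\alpha=0$ this
reflection sends $\eps$ to $\eps^*$. So $\bF_b^+=\bF_a^+$ and $\bF_b^\times=-\bF_a^\times$ there. It
follows that $\Lambda_+=\Lambda_\times=0$ and $\Gamma_U=0$ at $\alpha=0$. The remaining kernels that
we need have the following parts:
\be
\begin{array}{c|cc}
 & z\text{-even part} & (z\text{-odd part})/z\\ \hline
\Gamma_+ & \bg^2+z^2\tau^2\bu^2 & 2\tau\,\bg\bu\\
-\Gamma_\times & \tau^2\bp^2+z^2\bv^2 & 2\tau\,\bp\bv\\
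-\Lambda_U & D_e & D_o/z\\
\Gamma_V & 2\tau(\bg\bp+z^2\bu\bv) & 2(\bg\bv+\tau^2\bp\bu)
\end{array}
\ee
We show that the rows of order 0 have full rank in every sector. They do not depend on $m$.

By Eq.~(\ref{eq:Deo}), neither $D_e$ nor $D_o/z$ vanishes for $\tau>0$. Neither part of $\Gamma_V$
vanishes, because $\bp,\bu,\bv$ are pairwise non-parallel and $\bg\ne0$. For the same reason the
odd parts $\bg\bu$ and $\bp\bv$ are independent.

The even parts of $\Gamma_+$ and $-\Gamma_\times$ factorize as $(\bg+iz\tau\bu)(\bg-iz\tau\bu)$ and
$(\tau\bp+iz\bv)(\tau\bp-iz\bv)$. If they were dependent, the wedge product of $\bg+iz\tau\bu$ with
one of $\tau\bp\pm iz\bv$ would vanish. However,
\be
{\rm Re}\big[(\bg+iz\tau\bu)\wedge(\tau\bp-iz\bv)\big]=-D_e\,,\qquad
{\rm Im}\big[(\bg+iz\tau\bu)\wedge(\tau\bp+iz\bv)\big]=-D_o\,.
\ee
The first product is never zero. The second is nonzero for $z\ne0$, and it coincides with the
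first for $z=0$.

Hence the rank is 3 in sectors (i) and (ii), and 1 in sectors (iii) and (iv), for all
$0<\tau\le1$. Lemma~\ref{lem} completes the proof. $\square$

The proof is constructive. Equation~(\ref{eq:volterra}) and its Neumann series recover each
Stokes map from the delay profiles, working from the ecliptic toward the poles.

\section{Correlation signal and frequency filter}
\label{sec:filter}

Let $\xi_\mu(f,\phi)$ be the correlations produced by a real basis of the skies band limited to
$L$. Let $N_a,N_b>0$ be the noise spectra, which we take to be continuous, like $H$, on a compact
band $B$ of positive length. Up to a constant, the weak-signal Fisher matrix for one year
is~\cite{allen,thrane}
\be
\mathcal F_{\mu\mu'}={\rm Re}\int_0^{2\pi}d\phi\int_Bdf\,
\frac{{\rm tr}(\xi_\mu^\dagger\,\xi_{\mu'})}{N_aN_b}\,.
\ee
This is a Gram matrix, and its null vectors are exactly the blind skies. For every $L$, every
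band, and every noise spectrum, $\mathcal F$ is therefore invertible for LISA-TAIJIm. For the
standard network its number of zero eigenvalues is given by Eq.~(\ref{eq:count}).

The filter $\sum_{\mu'}(\mathcal F^{+})_{\mu\mu'}\,\xi_{\mu'}^\dagger/(N_aN_b)$, where $\mathcal F^+$
is the pseudoinverse, then returns multipole $\mu$ with no leakage from any other multipole with
$\ell\le L$. For LISA-TAIJIm this holds for all multipoles. For the standard network it holds
for all of them if $L\le6$. For larger $L$, the only possible exceptions are the $m=0$ multipoles
of $I$ and $Q$ with odd $\ell$.

These ranks give lower bounds beyond the low frequency limit, in the following generic sense.
Keep the constellations rigid, multiply their arm lengths by $\epsilon$, and normalize the
channels so that they tend to their low frequency forms as $\epsilon\to0$. The exact arm transfer
functions are entire in $\epsilon$~\cite{romano}. With the weight $1/(N_aN_b)$ held fixed, every
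minor of $\mathcal F$ is then real analytic in $\epsilon$. A minor that is nonzero at $\epsilon=0$
has only isolated zeros. So, outside a countable set of $\epsilon$ and for all $L$ at once, the
finite-arm Fisher matrix is invertible for LISA-TAIJIm, and for the standard network it has at
most the number of zero eigenvalues in Eq.~(\ref{eq:count}). We have not determined whether
finite arms make the blind skies visible. If they do, the signal starts at order $fd/c$ or higher.

\section{Conclusion}
\label{sec:concl}

We have found which polarized skies the LISA-Taiji ORFs can distinguish, for all multipoles and
all Stokes parameters together. The standard network loses only the axisymmetric family of
Eq.~(\ref{eq:null}), which begins at $\ell=7$ and involves the dipole along the ecliptic pole.
Reversing the inclination of Taiji removes this family. An ET-CE pair with two correlations
loses at least a quarter of the multipole combinations as the cutoff grows.

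These are statements about uniqueness, for the spectrum of Eq.~(\ref{eq:P}) and idealized orbits.
They are not sensitivity forecasts. Recovering the delay profiles from a finite band is ill
conditioned, and the nonzero eigenvalues of $\mathcal F$ can be very small. The theorems
identify the eigenvalues that are exactly zero, which no integration time or noise reduction can
change within this model.

\appendix*
\section{Antenna Pattern Functions}

We derive Eq.~(\ref{eq:even}) from Eq.~(\ref{eq:Lam}). In the right-handed frame
$(\hat x,\hat o,\hat t)$,
\be
\bE=\big(\kappa^2\eps_x^2+\sigma\eps_o^2-\eps_t^2,\ 2n_1\eps_o\eps_t\big)\,,\qquad
\bO=2\kappa\,\eps_x\,(n_1\eps_o,\ \eps_t)\,.
\ee

\subsection{$\Lambda_Q$ and $\Lambda_U$}

Using $\eps\cdot\eps=0$, $\kappa\eps_o=n_2\eps_y+n_3\eps_z$, and $\kappa\eps_t=n_2\eps_z-n_3\eps_y$,
\begin{align}
\bE\wedge\bO&=2\kappa\,\eps_x\eps_t\big[(1+\kappa^2)\eps_x^2+\kappa^2\eps_o^2\big]\nonumber\\
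&=2n_2\,\eps_x\eps_z\big[(1+3\nu)\eps_x^2+(3\nu-\eta)\eps_z^2\big]
-2n_3\,\eps_x\eps_y\big[(1+3\eta)\eps_x^2+(3\eta-\nu)\eps_y^2\big]\,.
\end{align}
Under $\alpha\to-\alpha$, $\eps$ goes to $(\eps_x^*,-\eps_y^*,\eps_z^*)$. So $\Lambda_Q^{\rm ev}$ is the
real part of the first term, and $\Lambda_U^{\rm ev}$ is the imaginary part of the second. For
the first we use ${\rm Re}\,\eps_x^3=z\cos\alpha\,(4\cos^2\alpha-\tau^2-3)$. For the second we use
$\eps_x\pm i\eps_y=(z\mp1)e^{\pm i\alpha}$. This gives the second and third lines of
Eq.~(\ref{eq:even}).

\subsection{$\Lambda_I$ and $\Lambda_V$}

We have $\eps_i^*\eps_j=\delta_{ij}-k_ik_j+i\epsilon_{ijl}k_l$. For real traceless symmetric tensors
$d$ and $\tilde d$, it follows that
\be
(d^{ij}\eps_i\eps_j)^*\,\tilde d^{kl}\eps_k\eps_l
=2\,{\rm tr}(d\tilde d)-4\,\hat k\cdot d\tilde d\hat k+(\hat k\cdot d\hat k)(\hat k\cdot\tilde d\hat k)
+2i\big[\epsilon_{ijl}(d\tilde d)_{ij}k_l-\hat k\cdot(d\hat k\times\tilde d\hat k)\big]\,.
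\ee
Applied to the components of $\bE$ and $\bO$, this yields
\begin{align}
{\rm Re}(E_1O_2^*)&=2\kappa\tau k_t\,(2\sigma+\kappa^2\tau^2+\sigma k_o^2-k_t^2)\,,&
{\rm Re}(E_2O_1^*)&=4\kappa\sigma\tau k_t\,(k_o^2-1)\,,\nonumber\\
{\rm Im}(E_1^*E_2)&=2n_1\tau\big[1+\sigma+(\kappa^2-\sigma)k_o^2-(1+\kappa^2)k_t^2\big]\,,&
{\rm Im}(O_1^*O_2)&=4n_1\kappa^2\tau\,(1-\tau^2)\,.
\end{align}
Subtracting along each line and using $\tau^2+k_o^2+k_t^2=1$,
\be
\Lambda_I=2\kappa\tau k_t\,(3\sigma+\tau^2-\kappa^2k_t^2)\,,\qquad
\Lambda_V=2n_1\tau\,(\sigma+\tau^2-3\kappa^2k_t^2)\,.
\ee
Now $\kappa k_t=n_2z-n_3k_y$, with $k_y^2=w-\tau^2$ and $z^2=1-w$. The parts even in $k_y$ are the
first and last lines of Eq.~(\ref{eq:even}).

As a check, the sky average of $-i\Lambda_Ve^{i\zeta\tau}$ is
$\frac25n_1[8\sigma j_1(\zeta)-(2+3\kappa^2)j_3(\zeta)]$. With $n_1=\sin(\beta/2)$, this is a constant
multiple of the isotropic circular-polarization ORF $C_3(f)$ of Ref.~\cite{liung}.

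\end{document}
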